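\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\setcitestyle{authoryear,open={[},close={]}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main}{Main Theorem}
\newtheorem*{informal}{Theorem}

\newcommand{\R}{\mathbf R}
\newcommand{\LW}{{\rm LW}}
\newcommand{\SW}{{\rm SW}}
\newcommand{\OPT}{{\rm LW}^{\rm OPT}}
\newcommand{\wf}{w^{\rm f}}
\newcommand{\Base}{\mathcal B}
\newcommand{\Mech}{\mathbf M_{\rm veto}}

\title{An Optimal Single-Sample Mechanism\\ for Budget-Constrained Two-Sided Markets}
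\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-sided markets in which buyers have budgets and the auctioneer sees one sample from each seller's distribution. Sato (2023) gave a dominant strategy incentive compatible, individually rational, and weakly budget balanced mechanism that obtains $1/4$ of the optimal liquid welfare, and asked for the best possible ratio. We show that this ratio is $1/2$. First, we give a deterministic mechanism that attains $1/2$ under polymatroid constraints, for both divisible and indivisible goods. It also satisfies direct-trade strong budget balance, which answers a second question of Sato. Second, we prove that no mechanism exceeds $1/2$, even with randomization and weak budget balance. When sellers are truthful and goods are divisible, a variant of our mechanism obtains $3/4$ of the optimal liquid welfare, matching the upper bound of Dobzinski and Paes Leme (2014).
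\end{abstract}

\section{Introduction}
An ad exchange, like any \textit{two-sided market}, must elicit private information from buyers and sellers and must pay the sellers out of what it collects from the buyers. These requirements are incompatible with full efficiency \citep{MS1983}. Without any information on the valuations, \textit{dominant strategy incentive compatibility} (DSIC), \textit{individual rationality} (IR), and \textit{weak budget balance} (WBB) even exclude a constant fraction of the optimal \textit{social welfare} (SW). This was proved by \citet{DFLLR2021}, who also showed that one sample from each seller's distribution suffices to recover half of the optimum.

Advertisers also have \textit{budgets}. The usual objective is then \textit{liquid welfare} (LW), in which the value of each buyer is capped at her budget \citep{DL2014,ST2013}. \citet{S2023} initiated the study of single-sample mechanisms in this setting. By combining the polyhedral clinching auction \citep{GMP2015,HS2022} with the reduction of \citet{DFLLR2021}, that paper obtained $1/4$ of the optimal LW, which to our knowledge is the best guarantee so far. It left two problems open. The first is to close the gap between $1/4$ and $1/2$. The second is to obtain any constant ratio with \textit{direct-trade strong budget balance} (DSBB), under which money moves only between participants who trade with each other. We solve both.

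\subsection{Where Is the Factor of Four Lost?}
The mechanism of \citet{S2023} first discards each seller whose bid exceeds her sample, and then runs an auction on the remaining goods. Each step costs a factor of two, and both losses can occur on the same instance. A better auction in the second step cannot close the gap: for divisible goods, any mechanism that discards these sellers is limited to $3/8$ (Remark~\ref{rem:barrier}).

However, the auction loses LW only where buyers compete, and competition raises prices. A seller who refuses to sell at her sample may well sell at these higher prices. We therefore keep every seller in the market, put a price on each unit of a tentative allocation, and let each seller veto the units that are too cheap for her. A unit then contributes at least its price to LW, whether it is vetoed or not. We show that these prices cover the loss of the auction, so that the two losses no longer multiply.

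\subsection{Our Contributions}
We use the model of \citet{S2023} in its full generality: many buyers with public budgets, many sellers with polymatroid constraints, and divisible or indivisible goods.

\begin{main}
For both divisible and indivisible goods, the following holds:
\begin{itemize}
\item[(i)] There is a deterministic single-sample mechanism that satisfies DSIC, IR, and DSBB, and whose expected LW, and hence expected SW, is at least $1/2$ of the expected optimal LW.
\item[(ii)] No single-sample mechanism that satisfies DSIC, IR, and WBB guarantees a ratio larger than $1/2$ for either objective. This holds for randomized mechanisms, and already for one buyer and one seller.
\end{itemize}
\end{main}

Part (i) is proved in Theorems~\ref{thm:properties} and~\ref{thm:efficiency}. It remains true when the valuations of different sellers are correlated. Part (ii) is Theorem~\ref{thm:upper}. The bound $1/2$ was known for deterministic mechanisms with an indivisible good \citep{DFLLR2021} and for randomized fixed-price mechanisms \citep{LRW2023}. We remove these restrictions, as is needed to conclude optimality for divisible goods.

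The main difficulty in (i) lies in the incentives. The tentative allocation depends on the sellers' bids, yet no seller may influence the prices of the units that she sells. We achieve this by maximizing a concave function with lexicographic tie-breaking and charging threshold prices separately on each buyer--seller edge. The key property is that the amount a seller sells at prices above $t$ does not depend on her reserve price, as long as the reserve is below $t$ (Proposition~\ref{prop:prices}).

The same construction also settles the case of truthful sellers and divisible goods.

\begin{informal}[Theorem~\ref{thm:truthful}, Informal]
If sellers are truthful and goods are divisible, there is a mechanism with DSIC for buyers, IR, and DSBB that obtains $3/4$ of the optimal LW. This ratio is optimal.
\end{informal}

The previous guarantees were $1/2$ under polymatroid constraints \citep{S2023} and $(\sqrt5-1)/2\approx0.618$ for a single divisible good \citep{LX2015}. The upper bound $3/4$ is due to \citet{DL2014}.

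\subsection{Related Works}
\paragraph{Auctions in Two-sided Markets.}
DSBB was introduced by \citet{CGKLRT2020}, who obtained constant approximations to SW with known priors and without budgets; see also \citet{BK2021}. From \citet{DFLLR2021} and \citet{S2023} we take the use of the sample as a price, the exchange of sample and valuation in the analysis, and the comparison with the market in which each seller has the larger of the two values. \citet{BNS2026} showed that DSIC and WBB mechanisms for bilateral trade can outperform all distributions over fixed prices. Thus a bound for fixed prices does not automatically extend to the mechanisms in part (ii).

\paragraph{Auctions with Budgets.}
Clinching auctions with budgets were developed by \citet{DLN2012} and extended to polymatroids, two-sided markets, and indivisible goods by \citet{GMP2015} and \citet{HS2022,HS2025}. Our tentative allocation comes instead from market equilibrium. It generalizes the uniform price auction of \citet{DL2014}, and its objective is of the quasi-linear Eisenberg--Gale type \citep{CYZ2007}. The auction of \citet{LX2015} scales the budgets down when choosing its price, as we do in Section~\ref{sec:truthful}. The idea of bounding the loss of LW by the payments appears in Theorem~4.5 of \citet{S2023} for the clinching auction. We prove such a bound for our allocation by the submodularity argument that places Vickrey outcomes in the core \citep{AM2002}.

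\subsection{Organization of the Paper}
Section~2 defines the model. Section~3 studies the allocation rule, and Section~4 derives its prices and its efficiency. Section~5 gives our single-sample mechanism. Section~6 treats truthful sellers and private budgets, and Section~7 lists remaining questions. Section~8 proves the upper bound. The appendices contain the facts on polymatroids that we use and the proofs of two standard lemmas.

\paragraph{Notation.}
We write $\R_+$ and $\R_{++}$ for the nonnegative and the positive reals, and $a^+:=\max(a,0)$. For a vector $w$ and a set $F$ of coordinates, $w(F):=\sum_{e\in F}w_e$, and $w|_F$ is the restriction to $F$. The unit vector of coordinate $e$ is $\chi_e$. The symbols $\wedge$ and $\vee$ denote pointwise minimum and maximum. The right limit of a monotone function $R$ at $t$ is $R(t+)$.

\section{Our Model}
The market is a bipartite graph $(N,M,E)$ with buyers $N=\{1,\dots,n\}$ and sellers $M=\{1,\dots,m\}$. Buyer $i$ can trade with seller $j$ if $ij\in E$. The edges at buyer $i$ and at seller $j$ form the sets $E_i$ and $E_j$. Buyer $i$ has a valuation $v_i\in\R_{++}$ per unit and a budget $B_i\in\R_+$. Seller $j$ has a valuation $\rho_j\in\R_{++}$ per unit, a supply $s_j\in\R_+$, and a monotone submodular function $f_j:2^{E_j}\to\R_+$ with $f_j(\emptyset)=0$ and $f_j(E_j)\le s_j$. The valuations are private, and the participants report bids $v'_i,\rho'_j\in\R_{++}$. All other data are public.

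An \textit{allocation} consists of transactions $w\in\R_+^E$, payments $p\in\R_+^N$, and revenues $r\in\R_+^M$ such that $p_i\le B_i$ for all $i$ and
\begin{equation}\label{eq:feasible}
w(F)\le f_j(F)\qquad(j\in M,\ F\subseteq E_j).
\end{equation}
A plain supply constraint is the case where $f_j(F)=s_j$ for all $F\neq\emptyset$. In the \textit{indivisible} case, all $s_j$ and $f_j$ are integer-valued and $w$ must be an integer vector.

The utility of buyer $i$ is $v_iw(E_i)-p_i$, and it would be $-\infty$ if she paid more than $B_i$. The utility of seller $j$ is $r_j-\rho_jw(E_j)$. With $L_i(z):=\min(v_iz,B_i)$, the liquid welfare is
\[
\LW:=\sum_{i\in N}L_i(w(E_i))+\sum_{j\in M}\rho_j\,(s_j-w(E_j)).
\]
Replacing $L_i(z)$ by $v_iz$ gives the social welfare, so $\SW\ge\LW$. We write $\OPT(\rho)$ for the maximum LW over all allocations when the sellers' valuations are $\rho$. It is nondecreasing in $\rho$.

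We consider the following properties of a mechanism:
\begin{itemize}
\item DSIC: whatever the samples and the other bids are, each participant maximizes her utility by bidding her valuation.
\item IR: a participant who bids her valuation always has nonnegative utility.
\item WBB: $p(N)\ge r(M)$ on every input.
\item DSBB: on every input there are transfers $\pi\in\R_+^E$ with $p_i=\pi(E_i)$ and $r_j=\pi(E_j)$, such that $\pi_{ij}=0$ whenever $w_{ij}=0$. In particular, $p(N)=r(M)$.
\end{itemize}

\section{Canonical Allocations}
This section defines the allocation rule behind our mechanism and describes how it responds to a change of one bid. We work with real vectors throughout. Integrality will follow from Lemma~\ref{lem:integer}.

\subsection{Preprocessing}
Following \citet{GLMNP2016} and \citet{HS2022}, we represent unsold goods by \textit{virtual buyers}. For each seller $j$, add a buyer $n+j$ whose only edge is $(n+j)j$. Let $\bar N$ and $\bar E$ be the enlarged sets of buyers and edges, while $E_j$ keeps its original meaning for a seller $j$. We extend each $w\in\R^E_+$ satisfying \eqref{eq:feasible} by $w_{(n+j)j}:=s_j-w(E_j)$.

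The extended vectors form the base polytope $\Base(g)$ of the monotone submodular function
\[
g(F):=\sum_{j:\,(n+j)j\in F}s_j+\sum_{j:\,(n+j)j\notin F}f_j(F\cap E_j)\qquad(F\subseteq\bar E).
\]
For $w\in\Base(g)$ we call $x_k:=w(E_k)$ $(k\in\bar N)$ the \textit{totals} of $w$. Likewise, $x'$ denotes the totals of $w'$. The vectors of totals form the base polytope $\Base(f)$ of $f(S):=g(\bigcup_{k\in S}E_k)$; see Appendix~A.

\subsection{Allocation Rule}
A \textit{curve} is a bounded, nonincreasing, left-continuous function from $\R_{++}$ to $\R_+$. We identify a number $t\ge0$ with the constant curve. For a profile of curves $\beta=(\beta_k)_{k\in\bar N}$, define
\[
\Phi_\beta(w):=\sum_{k\in\bar N}\int_0^{x_k}\beta_k(z)\,dz\qquad(w\in\Base(g)).
\]
Fix an order of $\bar E$ that does not depend on bids or samples. The \textit{canonical allocation} for $\beta$ is the lexicographically largest maximizer of $\Phi_\beta$ on $\Base(g)$. It exists because the maximizers form a nonempty compact set. The next lemma is proved in Appendix~B.

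\begin{lemma}\label{lem:integer}
If $g$ is integer-valued and every $\beta_k$ is constant on $(q-1,q]$ for each positive integer $q$, then the canonical allocation is an integer vector.
\end{lemma}

We compare two canonical allocations through an exchange graph.

\begin{lemma}\label{lem:exchange}
Let $w$ and $w'$ be the canonical allocations for $\beta$ and $\beta'$. There is an acyclic directed graph $H$ on $\bar N$ with the following properties:
\begin{itemize}
\item[(i)] A node $k$ has an outgoing arc if and only if $w_e>w'_e$ for some $e\in E_k$. It has an incoming arc if and only if $w_e<w'_e$ for some $e\in E_k$.
\item[(ii)] If $H$ has a path from $k$ to $l\ne k$, there is $d\in\R^{\bar E}$ with $d(E_k)=-1$, $d(E_l)=1$, and $d(E_u)=0$ for all other $u\in\bar N$, such that $w+\varepsilon d,\ w'-\varepsilon d\in\Base(g)$ for all small $\varepsilon>0$.
\item[(iii)] If $H$ has a path from $k$ to $l\neq k$, and if $x'_k<a<x_k$ and $x_l<b<x'_l$, then
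\[
\beta_l(b)-\beta'_l(b)<\beta_k(a)-\beta'_k(a).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Call $(e,e')$ an exchange pair if $w_e>w'_e$, $w_{e'}<w'_{e'}$, and both $w+\varepsilon(\chi_{e'}-\chi_e)$ and $w'-\varepsilon(\chi_{e'}-\chi_e)$ lie in $\Base(g)$ for all small $\varepsilon>0$. For each exchange pair, put an arc in $H$ from the buyer of $e$ to the buyer of $e'$. Property (i) is the simultaneous exchange property (P1) of Appendix~A, applied to $(w,w')$ and to $(w',w)$.

Take a directed path or cycle in $H$, and let $d$ be the sum of $\chi_{e'}-\chi_e$ over its arcs. No edge occurs with both signs, so $d\ne0$. By convexity, $w+\varepsilon d$ and $w'-\varepsilon d$ lie in $\Base(g)$ for small $\varepsilon$. For a path, this gives (ii). By optimality, both
\[
\Delta:=\Phi_\beta(w+\varepsilon d)-\Phi_\beta(w)\quad\text{and}\quad
\Delta':=\Phi_{\beta'}(w'-\varepsilon d)-\Phi_{\beta'}(w')
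\]
are nonpositive. One of $d$ and $-d$ is lexicographically positive, so the tie-breaking rule makes one of $\Delta$ and $\Delta'$ negative. Hence $\Delta+\Delta'<0$.

For a cycle, $d$ would change no total, giving $\Delta=\Delta'=0$. Thus $H$ is acyclic. In the situation of (iii), since curves are nonincreasing, we have $\Delta\ge\varepsilon(\beta_l(b)-\beta_k(a))$ and $\Delta'\ge\varepsilon(\beta'_k(a)-\beta'_l(b))$ for small $\varepsilon$. Adding these inequalities proves (iii).
\end{proof}

Call a node of $H$ a \textit{source} if it has an outgoing arc and no incoming arc, and a \textit{sink} if it has an incoming arc and no outgoing arc. By (i), a source $k$ satisfies $x'_k<x_k$, and a sink $l$ satisfies $x_l<x'_l$.

\subsection{Changing One Curve}

\begin{proposition}\label{prop:one}
In Lemma~\ref{lem:exchange}, let $i\in\bar N$ be such that $\beta_k=\beta'_k$ for all $k\ne i$, and suppose that $x_i\le x'_i$. Then the following holds:
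\begin{itemize}
\item[(i)] $x_l\ge x'_l$ for all $l\ne i$. In particular, no node other than $i$ is a sink of $H$.
\item[(ii)] $\beta_i(z)<\beta'_i(z)$ whenever $x_i<z<x'_i$.
\item[(iii)] $w_e\le w'_e$ for all $e\in E_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $x_i\le x'_i$, the node $i$ is not a source. Let $l$ be any node with $x_l<x'_l$. It has an incoming arc, so by acyclicity it is reachable from a source $k\ne i$. As $\beta_k=\beta'_k$, Lemma~\ref{lem:exchange}(iii) gives $\beta_l(z)<\beta'_l(z)$ for all $z\in(x_l,x'_l)$. This forces $l=i$ and proves (i) and (ii). If $i$ had an outgoing arc, then following arcs from $i$ would lead to a sink other than $i$. So it has none, which is (iii).
\end{proof}

Fix $i\in N$ and the curves of all other buyers. We write $w_{ij}[\gamma]$ and $x_i[\gamma]$ for the canonical amount on the edge $ij$ and the total of $i$ when her curve is $\gamma$.

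\begin{corollary}\label{cor:lattice}
For all curves $\gamma,\gamma'$ and all $ij\in E_i$, the following holds:
\begin{itemize}
\item[(i)] If $\gamma\le\gamma'$, then $w_{ij}[\gamma]\le w_{ij}[\gamma']$.
\item[(ii)] $w_{ij}[\gamma]+w_{ij}[\gamma']=w_{ij}[\gamma\wedge\gamma']+w_{ij}[\gamma\vee\gamma']$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Proposition~\ref{prop:one}(ii) rules out $x_i[\gamma']<x_i[\gamma]$. Now apply Proposition~\ref{prop:one}(iii).

(ii) We may assume $x_i[\gamma]\le x_i[\gamma']$. By (i), $x_i[\gamma']\le x_i[\gamma\vee\gamma']$. If some $z$ lay strictly between these two numbers, then Proposition~\ref{prop:one}(ii) would make both $\gamma(z)$ and $\gamma'(z)$ smaller than their maximum. Hence $x_i[\gamma\vee\gamma']=x_i[\gamma']$, and in the same way $x_i[\gamma\wedge\gamma']=x_i[\gamma]$. By Proposition~\ref{prop:one}(iii), used in both directions, two curves that give $i$ the same total give her the same amount on each edge.
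\end{proof}

The next property will provide the sellers' incentives.

\begin{proposition}\label{prop:local}
Let $i\in N$ and $j\in M$, and suppose that $\beta_i\ge t$ everywhere. Fix all curves except $\beta_{n+j}$. Then the restriction of the canonical allocation to $E_i$ is the same for all constant curves $\beta_{n+j}<t$.
\end{proposition}

\begin{proof}
Take two such profiles $\beta$ and $\beta'$, labeled so that $x_{n+j}\le x'_{n+j}$. By Proposition~\ref{prop:one}(i), only $n+j$ can be a sink of $H$. If $w|_{E_i}\ne w'|_{E_i}$, then $i$ is incident to an arc, so $H$ has a path from $i$ to $n+j$. For the vector $d$ of Lemma~\ref{lem:exchange}(ii), we get
\[
\Phi_{\beta'}(w'-\varepsilon d)-\Phi_{\beta'}(w')\ge\varepsilon\,(t-\beta'_{n+j})>0,
\]
contradicting the optimality of $w'$.
\end{proof}

\section{Efficiency Guarantees for the Tentative Allocation}
Fix the buyers' bids $v$ and \textit{reserve prices} $c\in\R^M_{++}$. Let $\langle z\rangle:=z$ in the divisible case and $\langle z\rangle:=\lceil z\rceil$ in the indivisible case. We use the curves
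\begin{equation}\label{eq:curves}
\beta_i(z):=\min\left(v_i,\frac{B_i}{\langle z\rangle}\right)\quad(i\in N),\qquad\beta_{n+j}:=c_j\quad(j\in M),
\end{equation}
and call their canonical allocation $w$ the \textit{tentative allocation}. In the indivisible case it is integral by Lemma~\ref{lem:integer}.

The curve $\beta_i(z)=L_i(\langle z\rangle)/\langle z\rangle$ is the average liquid value per unit. Since $L_i$ is concave and $L_i(0)=0$, its marginal value is at most its average value. Hence
\begin{equation}\label{eq:marginal}
L_i(z')-L_i(z)\le\int_z^{z'}\beta_i(u)\,du\qquad(0\le z\le z'),
\end{equation}
where $z$ and $z'$ are integers in the indivisible case. For $i\in N$, put $\lambda_i:=\beta_i(x_i)$ if $x_i>0$, and $\lambda_i:=0$ otherwise. Then
\begin{equation}\label{eq:lambda}
\lambda_ix_i=L_i(x_i)\le B_i\qquad\text{and}\qquad\lambda_iz\le L_i(z)\quad(0\le z\le x_i).
\end{equation}

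\subsection{Prices on Edges}
For $ij\in E$ and $t\ge0$, define
\[
R_{ij}(t):=w_{ij}-w_{ij}[\beta_i\wedge t].
\]
This is the amount that buyer $i$ would lose on the edge $ij$ by lowering her bid to $\min(v_i,t)$. We regard it as the amount on $ij$ whose price exceeds $t$. The total price of the goods on $ij$ is then $\int_0^\infty R_{ij}(t)\,dt$.

\begin{proposition}\label{prop:prices}
For each $ij\in E$, the following holds:
\begin{itemize}
\item[(i)] $R_{ij}$ is nonincreasing, equals $w_{ij}$ for $t<c_j$, and equals $0$ for $t>\lambda_i$.
\item[(ii)] For fixed $t$, the value $R_{ij}(t)$ is the same for all reserve prices $c_j<t$.
\item[(iii)] For fixed $t$, the values $w_{ij}$ and $R_{ij}(t)$ are nondecreasing in $B_i$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Corollary~\ref{cor:lattice}(i), $R_{ij}$ is nonnegative and nonincreasing. If $t<c_j$, then $w_{ij}[\beta_i\wedge t]=0$, since otherwise moving goods from $ij$ to $(n+j)j$ would be feasible and would increase the objective. If $R_{ij}(t)>0$, then $x_i[\beta_i\wedge t]<x_i$. Proposition~\ref{prop:one}(ii) gives $t<\beta_i(z)$ for all $z$ slightly below $x_i$, and so $t\le\lambda_i$ by left continuity.

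(ii), (iii) By Corollary~\ref{cor:lattice}(ii),
\[
R_{ij}(t)=w_{ij}[\beta_i\vee t]-w_{ij}[t].
\]
Both curves on the right are at least $t$ everywhere, so Proposition~\ref{prop:local} gives (ii). The curves $\beta_i$ and $\beta_i\vee t$ are nondecreasing in $B_i$, so Corollary~\ref{cor:lattice}(i) gives (iii).
\end{proof}

\subsection{The Prices Cover the Loss of LW}
We now compare the tentative allocation with the optimum of the market in which the sellers' valuations are $c$.

\begin{theorem}\label{thm:loss}
It holds that
\[
\OPT(c)\le\sum_{i\in N}\lambda_ix_i+\sum_{j\in M}c_jx_{n+j}+\sum_{ij\in E}\int_0^\infty R_{ij}(t)\,dt.
\]
\end{theorem}

The proof considers one price level at a time. For a profile $\beta$ and $t\ge0$, the \textit{demand} of $k\in\bar N$ is $D_k(t):=\sup(\{0\}\cup\{z:\beta_k(z)>t\})\in[0,\infty]$. By Fubini's theorem,
\begin{equation}\label{eq:layers}
\int_0^z\beta_k(u)\,du=\int_0^\infty\min(z,D_k(t))\,dt.
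\end{equation}
Let $P(f)$ be the polymatroid of $f$, and define $h_t(S):=\max\{y(S):y\in P(f),\ y\le D(t)\}$ for $S\subseteq\bar N$. This function is submodular by (P3) of Appendix~A. We use the following form of the greedy property, proved in Appendix~B.

\begin{lemma}\label{lem:greedy}
For any profile $\beta$ and any $t\ge0$, the totals $x$ of a maximizer of $\Phi_\beta$ satisfy $\sum_{k\in\bar N}\min(x_k,D_k(t))=h_t(\bar N)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Put $L_{n+j}(z):=c_jz$. Let $x^*\in\Base(f)$ be the totals of an optimal allocation, so that $\OPT(c)=\sum_{k\in\bar N}L_k(x^*_k)$. Let $O:=\{i\in N:x_i>x^*_i\}$, and write $R_i:=\sum_{j:\,ij\in E}R_{ij}$.

Fix $t\ge0$ and put $y_k:=\min(x_k,D_k(t))$, so that $y(\bar N)=h_t(\bar N)$ by Lemma~\ref{lem:greedy}. For $i\in O$, let $x'$ be the canonical totals after $\beta_i$ is replaced by $\beta_i\wedge t$. This replacement makes the demand of $i$ at level $t$ zero. Hence Lemma~\ref{lem:greedy} gives $\sum_{k\ne i}\min(x'_k,D_k(t))=h_t(\bar N\setminus\{i\})$. Moreover, $x'_k\ge x_k$ for $k\ne i$ by Proposition~\ref{prop:one}(i). Since $x(\bar N)=x'(\bar N)$,
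\[
R_i(t)=\sum_{k\ne i}(x'_k-x_k)\ge\sum_{k\ne i}\bigl(\min(x'_k,D_k(t))-y_k\bigr)=y_i-\bigl(h_t(\bar N)-h_t(\bar N\setminus\{i\})\bigr).
\]
By submodularity, $\sum_{i\in O}\bigl(h_t(\bar N)-h_t(\bar N\setminus\{i\})\bigr)\le h_t(\bar N)-h_t(\bar N\setminus O)$. Therefore
\[
\sum_{i\in O}R_i(t)\ge h_t(\bar N\setminus O)-y(\bar N\setminus O)\ge\sum_{k\in\bar N\setminus O}\bigl(\min(x^*_k,D_k(t))-\min(x_k,D_k(t))\bigr).
\]
Integrating over $t$ and using \eqref{eq:layers}, we obtain
\[
\sum_{i\in O}\int_0^\infty R_i(t)\,dt\ge\sum_{k\in\bar N\setminus O}\int_{x_k}^{x^*_k}\beta_k(u)\,du\ge\sum_{k\in\bar N\setminus O}\bigl(L_k(x^*_k)-L_k(x_k)\bigr).
\]
The last step is an equality for each virtual buyer, and it follows from \eqref{eq:marginal} for each buyer in $N\setminus O$. For $i\in O$ we have $L_i(x^*_i)\le L_i(x_i)$. Thus the right-hand side is at least $\OPT(c)-\sum_{k\in\bar N}L_k(x_k)$. The theorem follows from \eqref{eq:lambda} and the nonnegativity of the $R_{ij}$.
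\end{proof}

\section{An Optimal Single-Sample Mechanism}
\subsection{Single-Sample Assumption}

\begin{assumption}\label{ass:sample}
The sellers' valuations $\rho$ and the samples $\tilde\rho$ are independent draws from one distribution $G$ on $\R_{++}^M$. The auctioneer sees $\tilde\rho$ and knows nothing else about $G$.
\end{assumption}

\citet{S2023} takes $G$ to be a product distribution, which we do not need. The buyers' valuations are arbitrary and fixed. A \textit{single-sample mechanism} maps the public data, the bids, and the samples to an allocation.

\subsection{Our Mechanism}
Algorithm~\ref{alg:main} describes our mechanism $\Mech$. The reserve price of a seller is the larger of her bid and her sample. A seller who bids at most her sample carries out all her tentative trades. Any other seller carries out exactly those priced strictly above her bid. Each unit traded is paid for at its price, directly from the buyer to the seller.

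\begin{algorithm}[htb]
\caption{The single-sample mechanism $\Mech$}
\label{alg:main}
\begin{algorithmic}[1]
\STATE $c_j:=\max(\rho'_j,\tilde\rho_j)$ for each $j\in M$.
\STATE Compute the tentative allocation $w$ and the functions $R_{ij}$ for the bids $v'$ and the reserves $c$.
\STATE For each $ij\in E$, set
$\displaystyle \wf_{ij}:=\begin{cases}w_{ij}&\text{if }\rho'_j\le\tilde\rho_j,\\ R_{ij}(c_j+)&\text{otherwise.}\end{cases}$
\STATE For each $ij\in E$, set $\displaystyle\pi_{ij}:=c_j\wf_{ij}+\int_{c_j}^\infty R_{ij}(t)\,dt$.
\STATE Output the transactions $\wf$, the payments $p_i:=\pi(E_i)$, and the revenues $r_j:=\pi(E_j)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:properties}
Mechanism $\Mech$ outputs a feasible allocation and satisfies DSIC, IR, and DSBB.
\end{theorem}

\begin{proof}
\textit{Feasibility and DSBB.}
Since $0\le\wf_{ij}\le w_{ij}$, the vector $\wf$ satisfies \eqref{eq:feasible}. In the indivisible case, Lemma~\ref{lem:integer} also applies when $\beta_i$ is replaced by $\beta_i\wedge t$. Hence each $R_{ij}$ is integer-valued, and $\wf$ is integral. We claim that
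\begin{equation}\label{eq:transfer}
c_j\wf_{ij}\le\pi_{ij}\le\lambda_i\wf_{ij}\qquad(ij\in E).
\end{equation}
Indeed, $0\le R_{ij}(t)\le\wf_{ij}$ for $t>c_j$, which settles the case $\wf_{ij}=0$. If $\wf_{ij}>0$, then Proposition~\ref{prop:prices}(i) implies $c_j\le\lambda_i$ and bounds the integral in line~4 by $(\lambda_i-c_j)\wf_{ij}$. Now \eqref{eq:transfer} gives DSBB. Together with \eqref{eq:lambda}, it gives $p_i\le\lambda_ix_i\le B_i$ for all bids.

For the incentives, we show that the transfers have the form of \citet{M1981} on both sides of the market.

\textit{Buyers.}
Fix the samples and all bids except that of buyer $i$. Let $W_{ij}(t)$ be the tentative amount on $ij$ when she bids $t$. It is nondecreasing by Corollary~\ref{cor:lattice}(i), and it vanishes for $t<c_j$. When she bids $b$, we have $R_{ij}(t)=(W_{ij}(b)-W_{ij}(t))^+$ for $t>0$. Define
\[
Q_{ij}(t):=\begin{cases}W_{ij}(t)&\text{if }\rho'_j\le\tilde\rho_j,\\ (W_{ij}(t)-W_{ij}(c_j+))^+&\text{otherwise.}\end{cases}
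\]
This function is nondecreasing, vanishes for $t<c_j$, and does not depend on $b$. In both cases $\wf_{ij}=Q_{ij}(b)$, and $R_{ij}(t)=(Q_{ij}(b)-Q_{ij}(t))^+$ for $t>c_j$. Hence
\[
\pi_{ij}=\int_0^\infty(Q_{ij}(b)-Q_{ij}(t))^+\,dt=b\,Q_{ij}(b)-\int_0^bQ_{ij}(t)\,dt.
\]
With $Q_i:=\sum_{j:\,ij\in E}Q_{ij}$, her utility is
\begin{equation}\label{eq:buyer}
(v_i-b)\,Q_i(b)+\int_0^bQ_i(t)\,dt\le\int_0^{v_i}Q_i(t)\,dt,
\end{equation}
where the inequality holds because $Q_i$ is nondecreasing. The right-hand side is nonnegative and is attained at $b=v_i$.

\textit{Sellers.}
Fix the samples and all bids except that of seller $j$, and let $Y(b):=\wf(E_j)$ be the amount she sells when she bids $b$. Let $w^0$ and $R^0_{ij}$ be the outcome of line~2 for $c_j=\tilde\rho_j$. If $b\le\tilde\rho_j$, then $Y(b)=w^0(E_j)$. If $b>\tilde\rho_j$, then $c_j=b$, and Proposition~\ref{prop:prices}(ii) gives $R_{ij}(t)=R^0_{ij}(t)$ for all $t>b$. In this case
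\[
Y(b)=\sum_{i:\,ij\in E}R^0_{ij}(b+)\le w^0(E_j).
\]
Thus $Y$ is nonincreasing and vanishes for large $b$. A monotone function equals its right limit almost everywhere, so in both cases
\[
r_j=c_jY(b)+\int_{c_j}^\infty Y(t)\,dt=b\,Y(b)+\int_b^\infty Y(t)\,dt.
\]
The second equality holds because $Y$ is constant on $[b,c_j]$. Her utility is therefore
\[
(b-\rho_j)\,Y(b)+\int_b^\infty Y(t)\,dt\le\int_{\rho_j}^\infty Y(t)\,dt.
\]
Again the right-hand side is nonnegative and is attained at $b=\rho_j$.
\end{proof}

Let $\LW(\rho,\tilde\rho)$ be the LW of $\Mech$ under truthful bids, when the sellers' valuations are $\rho$ and the samples are $\tilde\rho$.\footnote{This is a Borel function, since the canonical allocation results from finitely many successive maximizations of continuous functions over compact sets.}

\begin{theorem}\label{thm:efficiency}
For all $\rho^a,\rho^b\in\R^M_{++}$, it holds that
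\[
\LW(\rho^a,\rho^b)+\LW(\rho^b,\rho^a)\ge\OPT(\rho^a\vee\rho^b).
\]
Consequently, $\mathbb E[\LW(\rho,\tilde\rho)]\ge\frac12\,\mathbb E[\OPT(\rho)]$ under Assumption~\ref{ass:sample}.
\end{theorem}

\begin{proof}
The two runs use the same reserves $c=\rho^a\vee\rho^b$. Hence they share $w$, $\lambda$, and all $R_{ij}$. By \eqref{eq:lambda}, the LW of a run with valuations $\rho$ is at least $\sum_{j\in M}A_j$, where
\[
A_j:=\sum_{i:\,ij\in E}\lambda_i\wf_{ij}+\rho_j\,(s_j-\wf(E_j)).
\]
Fix a seller $j$. In one of the two runs her valuation is at most her sample. There $\wf_{ij}=w_{ij}$ for all $i$, so
\begin{equation}\label{eq:low}
A_j\ge\sum_{i:\,ij\in E}\lambda_iw_{ij}.
\end{equation}
In the other run her valuation equals $c_j$. (If $\rho^a_j=\rho^b_j$, assign the two roles arbitrarily.) There, by \eqref{eq:transfer}, line~4, and Proposition~\ref{prop:prices}(i),
\begin{equation}\label{eq:high}
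A_j\ge\sum_{i:\,ij\in E}\bigl(\pi_{ij}+c_j(w_{ij}-\wf_{ij})\bigr)+c_jx_{n+j}=\sum_{i:\,ij\in E}\int_0^\infty R_{ij}(t)\,dt+c_jx_{n+j}.
\end{equation}
Adding \eqref{eq:low} and \eqref{eq:high} over all sellers gives the right-hand side of Theorem~\ref{thm:loss}, which proves the first claim. The second claim follows because $(\rho,\tilde\rho)$ and $(\tilde\rho,\rho)$ have the same distribution and $\OPT(\rho\vee\tilde\rho)\ge\OPT(\rho)$.
\end{proof}

\begin{example}\label{ex:tight}
We adapt Example~5.6 of \citet{S2023}. One seller has one divisible unit, and her valuation is uniform on $(0,\delta)$ for a small $\delta>0$. Two buyers have budget $1$ each, and valuations $1$ and $\alpha>1$. The optimal LW is $2-1/\alpha$. The tentative allocation gives the unit to buyer~2, with $R_{21}(t)=1$ for $t<1$ and $R_{21}(t)=0$ for $t>1$. Thus $\Mech$ always sells the unit at price $1$ and obtains LW equal to $1$. The mechanism of \citet{S2023} makes this trade only if $\rho_1\le\tilde\rho_1$. As $\alpha\to\infty$ and $\delta\to0$, the two ratios tend to $1/2$ and $1/4$, respectively.
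\end{example}

\subsection{Optimality}
The next theorem completes the Main Theorem. It allows randomized mechanisms, for which we require DSIC, IR, and WBB only in expectation over the internal randomness. The proof is in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
Consider one buyer and one seller who has one unit of a divisible or indivisible good. For every $\delta>0$ there is a budget $B$ with the following property. For every single-sample mechanism that satisfies DSIC, IR, and WBB, there are a valuation $v$ of the buyer and a finitely supported distribution $G$ such that
\[
\mathbb E[\LW]\le\mathbb E[\SW]\le\left(\tfrac12+\delta\right)\mathbb E[\OPT(\rho)].
\]
\end{theorem}

\section{Further Extensions}
\subsection{Truthful Sellers}\label{sec:truthful}
Suppose that the goods are divisible and that the auctioneer knows $\rho$. Run Algorithm~\ref{alg:main} with $\rho'=\tilde\rho=\rho$ and with each budget $B_i$ replaced by $B_i/3$. We still measure LW with the true budgets.

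\begin{theorem}\label{thm:truthful}
This mechanism satisfies DSIC for buyers, IR, and DSBB, and its LW is at least $\frac34\OPT(\rho)$. No mechanism with DSIC for buyers guarantees a larger ratio.
\end{theorem}

\begin{proof}
The three properties follow from Theorem~\ref{thm:properties}. The output is the canonical allocation for $\beta_i(z)=\min(v_i,B_i/(3z))$ and $\beta_{n+j}=\rho_j$. Buyers with budget zero receive nothing and never contribute to LW, so we ignore them. The remaining curves extend continuously to $z=0$, with $\beta_i(0)=v_i$. Let $\mu_k:=\beta_k(x_k)$ and $L_{n+j}(z):=\rho_jz$, and let $x^*$ be the totals of an optimal allocation. The first-order condition for $x$ on $\Base(f)$ gives $\sum_k\mu_k(x^*_k-x_k)\le0$. Hence
\[
\OPT(\rho)\le\sum_{k\in\bar N}\bigl(L_k(x^*_k)-\mu_kx^*_k+\mu_kx_k\bigr).
\]
We show that the term of each $k$ is at most $\frac43L_k(x_k)$. For a virtual buyer, it equals $L_k(x_k)$. For $i\in N$ with $\mu_i=v_i$, we have $v_ix_i\le B_i/3$, and the term is at most $v_ix_i=L_i(x_i)$. For any other $i\in N$, we have $\mu_i<v_i$ and $\mu_ix_i=B_i/3$. The function $L_i(z)-\mu_iz$ is then maximized at $z=B_i/v_i$. With $y:=v_ix_i/B_i$, the term is at most
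\[
B_i\left(1-\frac{\mu_i}{v_i}\right)+\frac{B_i}3=\frac{B_i}3\left(4-\frac1y\right)\le\frac43B_i\min(y,1)=\frac43L_i(x_i),
\]
where the inequality uses $(2y-1)^2\ge0$.

The upper bound is Theorem~5.1 of \citet{DL2014}, whose argument we recall. Take one unit and two buyers with budget $1$. At valuations $(\alpha,\alpha)$ with $\alpha>1$, one buyer, say buyer~1, receives at most $1/2$. DSIC makes her amount nondecreasing in her bid, so she also receives at most $1/2$ at $(1,\alpha)$. There the LW is at most $3/2+\rho_1$, while the optimum is at least $2-1/\alpha$. Let $\alpha\to\infty$ and $\rho_1\to0$.
\end{proof}

\begin{remark}\label{rem:barrier}
The same argument limits any DSIC single-sample mechanism for divisible goods in which a seller with $\rho'_j>\tilde\rho_j$ never trades. Take the seller and the budgets of Example~\ref{ex:tight}, so that trade has probability at most $1/2$. At $(\alpha,\alpha)$, one buyer, say buyer~1, receives at most $1/4$ in expectation, and hence also at $(1,\alpha)$. There the expected LW is at most $1/4+1/2+\delta$. So the ratio of such a mechanism is at most $3/8$.
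\end{remark}

\subsection{Private Budgets}
The budgets need not be public if we allow the payment lottery of \citet{BCMX2010}. Each buyer also reports a budget $B'_i$, and we run $\Mech$ on the reports. If $p_i>0$, then with probability $p_i/B'_i$ buyer $i$ pays $\pi_{ij}B'_i/p_i$ to each seller $j$, and otherwise she pays nothing. This preserves the transactions and the expected transfers.

\begin{corollary}\label{cor:private}
With private budgets, this mechanism satisfies DSBB, and it satisfies DSIC and IR in expectation over the lottery. Theorem~\ref{thm:efficiency} holds for it unchanged.
\end{corollary}

\begin{proof}
Only the reports of the budgets need attention. Suppose that $B'_i>B_i$. If $p_i>0$, then buyer $i$ is charged $B'_i$ with positive probability, and her expected utility is $-\infty$. If $p_i=0$, then she receives nothing by \eqref{eq:transfer}. Suppose that $B'_i\le B_i$. By \eqref{eq:buyer}, her best bid is $v_i$, with expected utility $\int_0^{v_i}Q_i(t)\,dt$. Here $Q_i(t)$ is her final amount under the bid $t$. By line~3 and Proposition~\ref{prop:prices}(iii), it is nondecreasing in $B'_i$. Thus the report $(v_i,B_i)$ is optimal.
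\end{proof}

\section{Discussions}
With one sample per seller, the optimal ratio is $1/2$ with or without budgets, and under either WBB or DSBB. In this worst-case sense, neither the budgets nor the stronger balance condition costs anything. With truthful sellers, in contrast, budgets lower the optimal ratio for divisible goods from $1$ to $3/4$.

For indivisible goods, $\Mech$ runs in time polynomial in the input size and the number of units, given value oracles for the $f_j$. Indeed, $\Phi_\beta$ is then piecewise linear and concave, so a canonical allocation is found by a sequence of linear programs over $\Base(g)$. Moreover, by \eqref{eq:layers} and Lemma~\ref{lem:greedy}, the set of maximizers depends only on the relative order of the values of the curves on $(0,s(M)]$. Hence $R_{ij}$ is a step function whose breakpoints lie among these at most $n\,s(M)+m$ values. For divisible goods the transfers can involve logarithms, and we make no claim on the running time.

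Two questions remain. Corollary~\ref{cor:private} gives IR only in expectation, and we do not know the optimal ratio for deterministic mechanisms with private budgets. Also, Theorem~\ref{thm:truthful} uses divisibility, and it does not determine the optimal ratio for truthful sellers with indivisible goods.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
Fix the budget and a mechanism. For a buyer's bid $v$, a seller's bid $\rho$, and a sample $\sigma$, let $q(v,\rho,\sigma)\in[0,1]$, $p(v,\rho,\sigma)$, and $r(v,\rho,\sigma)$ be the expected amount traded, payment, and revenue. We first show that, for a fixed sample and a fixed ratio $v/\rho$, the mechanism can trade substantially on only boundedly many scales. We then choose $G$ so that a sample below the seller's valuation reveals little about the scale.

\subsection{The Number of Scales with Trade}
The following lemma is a quantitative form of the prior-free impossibility theorem of \citet{DFLLR2021}.

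\begin{lemma}\label{lem:scales}
For every $\sigma>0$ and every integer $k\ge0$, it holds that $\sum_{a=k}^{\infty}q(2^a,2^{a-k},\sigma)\le2^{k+1}$.
\end{lemma}

\begin{proof}
We omit $\sigma$ from the notation. By DSIC, $q$ is nondecreasing in $v$ and nonincreasing in $\rho$. Let $\rho\ge1$. DSIC for a seller of valuation $1$ and IR for a seller of valuation $\rho$ give
\[
r(v,1)-q(v,1)\ge r(v,\rho)-q(v,\rho)\ge(\rho-1)\,q(v,\rho).
\]
Since $q(v,1)\ge q(v,\rho)$, we get $r(v,1)\ge\rho\,q(v,\rho)$.

Let $\psi(u):=q(u,1)$. By DSIC and IR, the buyer's utility $u\psi(u)-p(u,1)$ is a nonnegative convex function of $u$ with subgradient $\psi(u)$. Its value at $v$ is therefore at least $\int_0^v\psi(u)\,du$. Using WBB, we obtain
\[
\rho\,q(v,\rho)\le r(v,1)\le p(v,1)\le\int_0^v(\psi(v)-\psi(u))\,du.
\]
Take $v=2^a$ and $\rho=2^{a-k}$, and split the integral into the intervals $[2^{a-b},2^{a-b+1}]$ for $b\ge1$. This yields
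\[
q(2^a,2^{a-k})\le2^k\sum_{b=1}^\infty2^{-b}\bigl(\psi(2^a)-\psi(2^{a-b})\bigr).
\]
Since $\psi$ is nondecreasing with values in $[0,1]$, telescoping gives $\sum_a(\psi(2^a)-\psi(2^{a-b}))\le b$. The lemma follows from $\sum_{b\ge1}b\,2^{-b}=2$.
\end{proof}

\subsection{A Hard Distribution}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose an integer $K\ge2/\delta$. Define $T_1:=K$ and $T_{l+1}:=K\,2^{2T_l+2}$, and let $B:=2^{3T_K}$. Draw the following integers independently and uniformly:
\[
k_l\in\{T_l+1,\dots,2T_l\}\quad(l=1,\dots,K),\qquad a\in\{2T_K+1,\dots,3T_K\}.
\]
Then $K<k_1<\dots<k_K<a$. Let $v:=2^a$, and let $G$ be uniform on the $K$ points $\theta_l:=2^{a-k_l}$. Since $v\le B$ and $\theta_l\le v/K$, we have $\OPT(\theta_l)=v$ for every $l$.

Fix $l<l'$ and condition on $k_l$. The pair $(a,k_{l'})$ is uniform on $T_KT_{l'}$ values, and the difference $a-k_{l'}$ takes at most $2T_K$ values. We group the pairs by this difference, which determines the sample $\theta_{l'}$. Within a group the values of $a$ are distinct, so Lemma~\ref{lem:scales} applies with $k=k_l$. It gives
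\[
\mathbb E\bigl[q(v,\theta_l,\theta_{l'})\bigm|k_l\bigr]\le\frac{2T_K\cdot2^{k_l+1}}{T_KT_{l'}}\le\frac{2^{2T_l+2}}{T_{l+1}}=\frac1K.
\]
For the $K(K+1)/2$ pairs with $l\ge l'$ we use $q\le1$. Hence some outcome of $(a,k_1,\dots,k_K)$ satisfies
\[
\frac1{K^2}\sum_{l,l'}q(v,\theta_l,\theta_{l'})\le\frac{K+1}{2K}+\frac{K-1}{2K}\cdot\frac1K\le\frac12+\frac1K.
\]
For the corresponding $v$ and $G$, the left-hand side is the expected amount traded. The seller contributes at most $v/K$ to SW. Thus $\mathbb E[\SW]\le(1/2+2/K)\,v\le(1/2+\delta)\,\mathbb E[\OPT(\rho)]$.
\end{proof}

\appendix
\section{Polymatroids}
Let $g:2^U\to\R_+$ be monotone and submodular with $g(\emptyset)=0$. Its \textit{polymatroid} and its \textit{base polytope} are
\[
P(g):=\{y\in\R_+^U:y(S)\le g(S)\ (S\subseteq U)\},\qquad\Base(g):=\{y\in P(g):y(U)=g(U)\}.
\]
Let $(U_k)_k$ be a partition of $U$. We use four standard facts. See \citet{M2003} for (P1), \citet{F2005} for (P2) and (P3), and \citet{FT1988} for (P4).
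\begin{itemize}
\item[(P1)] \textbf{Simultaneous exchange.} If $w,w'\in\Base(g)$ and $w_e>w'_e$, then there is $e'$ with $w_{e'}<w'_{e'}$ such that $w+\varepsilon(\chi_{e'}-\chi_e)$ and $w'-\varepsilon(\chi_{e'}-\chi_e)$ lie in $\Base(g)$ for all small $\varepsilon>0$.
\item[(P2)] \textbf{Aggregation.} The image of $\Base(g)$ under $w\mapsto(w(U_k))_k$ is the base polytope of the function $S\mapsto g(\bigcup_{k\in S}U_k)$.
\item[(P3)] \textbf{Reduction.} For $D\in[0,\infty]^U$, the set $\{y\in P(g):y\le D\}$ is the polymatroid of the submodular function $h(S):=\max\{y(S):y\in P(g),\ y\le D\}$. All its maximal vectors have coordinate sum $h(U)$.
\item[(P4)] \textbf{Integrality.} If $g$ is integer-valued and $a_k\le b_k$ are integers, then all vertices of $\{w\in\Base(g):a_k\le w(U_k)\le b_k\text{ for all }k\}$ are integral. This set is an intersection of two integral generalized polymatroids.
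\end{itemize}

\section{Omitted Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:integer}]
Let $w$ be the canonical allocation, with totals $x$. It lies in the polytope
\[
Z:=\{y\in\Base(g):\lfloor x_k\rfloor\le y(E_k)\le\lceil x_k\rceil\ \ (k\in\bar N)\},
\]
on which $\Phi_\beta$ is affine. The lexicographically largest maximizer of an affine function on a polytope is a vertex. Thus $w$ is a vertex of $Z$, and it is integral by (P4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Write $D:=D(t)$ and $y:=x\wedge D$. Clearly $y(\bar N)\le h_t(\bar N)$. Suppose that the inequality is strict. By (P3), there is $y'\in P(f)$ with $y\le y'\le D$ and $\eta:=y'(\bar N)-y(\bar N)>0$. Extend $y'$ to a maximal vector $x'$ of $\{z\in P(f):z\le x\vee y'\}$. This set contains $x$, so $x'\in\Base(f)$ by (P3).

If $y'_k>y_k$, then $x_k=y_k<x'_k=y'_k\le D_k$. For every other $k$, we have $y_k\le x'_k\le x_k$. Thus passing from $x$ to $x'$ adds a total amount $\eta$ in ranges where the curves exceed $t$, and removes a total amount $\eta$ in ranges where they are at most $t$. By (P2), $x'$ is the vector of totals of some $w'\in\Base(g)$. This $w'$ has a strictly larger value of $\Phi_\beta$, a contradiction.
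\end{proof}

\end{document}
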